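# Formal duality: rigidity in cyclic groups and arbitrary size ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Kumar, Reiher and Schürmann conjectured that $\mathbb Z_N$ has a primitive formally dual pair only for $N=1$ and $N=4$. We prove this whenever at most two primes divide $N$ more than once, and whenever the odd part of $N$ is cube-free. In particular, the two-prime case is settled completely. The proofs rest on a $p$-adic congruence and a sharp norm inequality for integer polynomials. The congruence also gives a sharp exponent bound for $p$-groups of odd order. For non-cyclic groups, we construct primitive pairs of unequal sizes in groups of odd order, and show that every positive rational number is the size ratio of a primitive pair.

## 1. Introduction

Let $G$ be a finite abelian group. Let $S\subseteq G$ and $T\subseteq\widehat G$ be nonempty, with $s=|S|$ and $t=|T|$. Write $\chi(S)=\sum_{x\in S}\chi(x)$, and let $\nu_T(\chi)$ be the number of ordered pairs in $T$ with difference $\chi$. The pair $(S,T)$ is *formally dual* if

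$$
g(\chi):=\frac{|\chi(S)|^2}{s^2}=\frac{\nu_T(\chi)}{t}\qquad\text{for all }\chi\in\widehat G. \tag{1}
$$

This relation is symmetric in $S$ and $T$, and it implies $st=|G|$ [2]. The pair is *primitive* if neither set lies in a coset of a proper subgroup. For $S$, this says exactly that $g(\chi)<1$ for all $\chi\ne1$.

Formal duality was discovered among energy-minimizing periodic configurations [1] and reduced to (1) in [2]. The main open problem is the classification in dimension one.

**Conjecture** (Cohn–Kumar–Reiher–Schürmann [2]). *If $\mathbb Z_N$ has a primitive formally dual pair, then $N\in\{1,4\}$.*

The two exceptions correspond to the lattice $\mathbb Z$ and the "TITO" configuration $\{0,1\}+4\mathbb Z$.

### Previous results

The strongest results I know of are the following.

- The conjecture holds for prime powers $N$ (Schüler [7], Xia [8]) and for squarefree $N$ (see [6, 8]).
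- Malikiosis [6] proved it for $N=p^2q^2$, and for $N=p^aq^b$ apart from finitely many possible exceptions for each pair of primes. He also treated orders exactly divisible by a self-conjugate prime.
- Li, Pott and Schüler [5] gave further nonexistence criteria. These left three open cases with $N\le1000$ [5, Remark 5.12].

Primitive pairs with $s\ne t$ have been scarce. The first, of sizes $4$ and $8$, is [5, Example 3.22]. Li and Pott [3, 4] constructed infinite families in $\mathbb Z_2\times\mathbb Z_4^{2m}$ with $t=2s$. These pairs and their products have $t/s$ a power of $2$ and $t\le s^{3/2}$. In [3, Section 7], Li and Pott ask about constructions in other groups and about exponent bounds.

### New results

Let $v_p$ denote the $p$-adic valuation, and write $n_p=p^{v_p(n)}$. Put

$$D=\gcd(t,s^2),\qquad D'=\gcd(s,t^2).$$

The numbers $D$, $D'$ and $\gcd(s,t)$ have the same prime divisors.

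**Theorem A.** *Let $(S,T)$ be a primitive formally dual pair in $\mathbb Z_N$, with $N\notin\{1,4\}$. Then:*

(a) *$D$ is divisible by the square of an odd prime;*

(b) *$D$ has at least three distinct prime divisors;*

(c) *$t_p<D/D_p$ for every odd prime $p\mid t$.*

*The same statements hold with $s,D'$ in place of $t,D$.*

**Corollary B.** *The conjecture holds in each of the following cases:*

1. *at most two primes $p$ satisfy $p^2\mid N$, which includes every $N=p^aq^b$;*
2. *the odd part of $N$ is cube-free;*
3. *$N<8100$.*

*It also holds for a set of orders $N$ of natural density one.*

Theorem A has a direct geometric meaning. Suppose a periodic subset of $\mathbb R$ with $n$ points per period has a formal dual. The reductions in [2] give a primitive pair in a cyclic group with $s\mid n$. Hence, if $n$ has at most two prime divisors or has squarefree odd part, the set is $\mathbb Z$ or TITO up to scaling and translation. This covers every $n<90$.

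Part (c) is a special case of a bound for all abelian groups.

**Theorem C.** *Let $(S,T)$ be a primitive formally dual pair in $G$, and let $p$ be an odd prime. If $\exp(G)_p>s_p$, then*

$$\exp(G)_p/s_p<D/D_p.$$

*In particular, if $G$ is a $p$-group, then $\exp(G)$ divides $\gcd(s,t)$.*

The last bound is attained by the parabolas $\{(x,x^2)\}\subset\mathbb Z_{p^k}^2$ of [2, 8].

The final theorem shows that, outside cyclic groups, the size ratio is unrestricted.

**Theorem D.** *Let $p$ be an odd prime, let $k\geq 1$, and let $k\le i,j\le k(k+1)/2$. Then $\mathbb F_p^{\,2k+i+j}$ has a primitive formally dual pair with $s=p^{k+i}$ and $t=p^{k+j}$. Moreover, every positive rational number equals $t/s$ for some primitive pair, and $t$ is not bounded by any polynomial in $s$.*

The full cyclic conjecture is not proved here. Theorem A gives the conditions that any counterexample must satisfy.

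The use of cyclotomic divisors in this problem is due to Malikiosis [6], following Coven and Meyerowitz. Lemma 1 is in the tradition of Turyn's self-conjugacy argument and Ma's lemma. A comparison of values at $1$ and at a $p$-th root of unity also occurs, as I recall, in [9]. No result of that paper is used.

## 2. Notation

Let $\zeta_d$ be a primitive $d$-th root of unity, and let $\Phi_d$ be the $d$-th cyclotomic polynomial.

Call $A\in\mathbb Z[x]$ *$n$-rational* if $|A(\xi)|^2\in\mathbb Q$ whenever $\xi^n=1$. This is the polynomial form of the "even sets" of [5]. These values are algebraic integers, so they lie in $\mathbb Z$. By Galois conjugation they depend only on the order of $\xi$. We write

$$F_A(d)=|A(\zeta_d)|^2\qquad(d\mid n).$$

Define integers $c_i$ by

$$A(x)A(x^{-1})\equiv\sum_{i\in\mathbb Z_n}c_ix^i\pmod{x^n-1}. \tag{2}$$

Fourier inversion gives $c_{ui}=c_i$ for every unit $u$ modulo $n$.

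For a formally dual pair, (1) shows that $|\chi(S)|^2$ is rational, and hence an integer. Both $s^2g(\chi)$ and $tg(\chi)$ are therefore integers, so

$$g(\chi)\in\tfrac1D\mathbb Z. \tag{3}$$

When $G=\mathbb Z_N$, we identify $\widehat G$ with $\mathbb Z_N$ and put $S(x)=\sum_{i\in S}x^i$, with $0\le i<N$. This polynomial is $N$-rational. We write $g_d=F_S(d)/s^2$ for the value of $g$ on characters of order $d$.

## 3. A congruence and the exponent bound

**Lemma 1.** *Let $A$ be $p^a$-rational, and let $0\le j<a$. Suppose that either*

- *$p$ is odd and $p^j\mid A(1)$, or*
- *$p=2$ and $4^j\mid F_A(d)$ for all $d\mid 2^a$.*

*Then $F_A(1)\equiv F_A(p)\pmod{p^{a+j}}$.*

*Proof.* We use induction on $j$. For $j=0$, equation (2) with $n=p^a$ gives

$$F_A(1)-F_A(p)=c_1\sum_{i\in\mathbb Z_{p^a},\ p\nmid i}(1-\zeta_p^i)=c_1p^a.$$

Now let $j\ge1$, so that $a\ge2$. Put $\zeta=\zeta_{p^a}$, $m=p^{a-1}$ and $\mathfrak p=(1-\zeta)$. The prime ideal $\mathfrak p$ of $\mathbb Z[\zeta]$ is fixed by complex conjugation, and $(p)=\mathfrak p^{(p-1)m}$.

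We claim that $A(\zeta)\in\mathfrak p^m$. If $p$ is odd, then $A(\zeta)\equiv A(1)\equiv0\pmod{\mathfrak p}$. The rational integer $A(\zeta)\overline{A(\zeta)}$ is therefore divisible by $p$, and

$$v_{\mathfrak p}(A(\zeta))\ge (p-1)m/2\ge m.$$

If $p=2$, the claim follows from $4\mid A(\zeta)\overline{A(\zeta)}$ and $(4)=\mathfrak p^{2m}$.

Since $\Phi_{p^a}\equiv(x-1)^{(p-1)m}\pmod p$, we have

$$\mathbb Z[\zeta]/\mathfrak p^m\cong\mathbb F_p[x]/(x-1)^m=\mathbb F_p[x]/(x^m-1).$$

Hence $A\equiv pB\pmod{x^m-1}$ for some $B\in\mathbb Z[x]$. The polynomial $B$ is $p^{a-1}$-rational, and $F_A(d)=p^2F_B(d)$ for $d\mid m$. It satisfies the hypothesis with $(a-1,j-1)$ in place of $(a,j)$. By induction, $F_A(1)-F_A(p)$ is divisible by $p^2\cdot p^{a+j-2}$. ∎

**Proof of Theorem C.** Write $\exp(G)_p=p^a$ and $s_p=p^\sigma$, with $a>\sigma$. Choose a character $\psi$ of order $p^a$, and write $\psi(u)=\zeta_{p^a}^{\,i(u)}$ with $0\le i(u)<p^a$.

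The values of $A(x)=\sum_{u\in S}x^{i(u)}$ at the $p^a$-th roots of unity are the sums $\psi^k(S)$. Thus $A$ is $p^a$-rational, and $A(1)=s$. Apply Lemma 1 with $j=\sigma$ and divide by $s^2$. For the character $\chi=\psi^{p^{a-1}}$, which has order $p$, we obtain

$$v_p\bigl(1-g(\chi)\bigr)\ge a-\sigma. \tag{4}$$

By primitivity, $0<1-g(\chi)\le1$. In lowest terms, the numerator of this number is a multiple of $p^{a-\sigma}$. Its denominator is then prime to $p$, and so divides $D/D_p$ by (3). Hence $p^{a-\sigma}\le D/D_p$. Equality is impossible, because $p$ divides only the left side.

If $G$ is a $p$-group, then $D/D_p=1$, so $\exp(G)\mid s$. By symmetry, $\exp(G)\mid t$. ∎

In a cyclic group we have $a-\sigma=v_p(t)$. This proves **Theorem A(c)**, and (4) becomes

$$v_p(1-g_p)\ge v_p(t)\qquad\text{for every odd prime }p\mid t. \tag{5}$$

At the prime $2$ we use the following consequence of Lemma 1.

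**Lemma 2.** *For a primitive pair in $\mathbb Z_N$, if $4\mid D$, then $D$ is divisible by the square of an odd prime.*

*Proof.* Let $\sigma,\tau,\delta$ be the $2$-adic valuations of $s,t,D$. Then $2\le\delta\le\min(\tau,2\sigma)$. By (3), every $F_S(d)$ is divisible by $s^2/D$. Lemma 1 therefore applies with $a=\sigma+\tau$ and $j=\sigma-\lceil\delta/2\rceil$. It gives

$$v_2(1-g_2)\ge a+j-2\sigma=\tau-\lceil\delta/2\rceil\ge1.$$

Since $0<1-g_2\le1$, the reduced denominator of $g_2$ is odd and greater than $1$. It is a square, because $g_2=(S(-1)/s)^2$. It divides $D$ by (3). ∎

## 4. A sharp norm inequality

In this section, $A=\sum_{i=0}^{N-1}A_ix^i$ is $N$-rational and $A(1)\ne0$. Write $F=F_A$ and

$$E=\{d\mid N:F(d)\ne0\}.$$

Note that $1\in E$. For $d\in E$ and a prime $p$, write $d=p^jm$ with $p\nmid m$, and define

$$z_p(d)=\#\{i:\ j<i\le v_p(N),\ p^im\notin E\},\qquad W(d)=\prod_p p^{z_p(d)}.$$

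**Lemma 3.** *For $d=p^jm\in E$ we have $v_p(F(d))\ge2z_p(d)$. The inequality is strict if $j\ge1$ and $m\notin E$.*

*Proof.* The product of the $\Phi_e$, over all divisors $e$ of $N$ outside $E$, divides $A$ in $\mathbb Z[x]$.

Let $i>j$. Then $\Phi_{p^im}(\zeta_d)=\Phi_{pm}(\xi)$, where $\xi=\zeta_d^{p^{i-1}}$ has order $m$. Since $\Phi_{pm}\equiv\Phi_m^{p-1}\pmod p$, this value is divisible by $p$. Hence $\beta=A(\zeta_d)/p^{z_p(d)}$ is an algebraic integer. This proves the first assertion.

Now suppose $j\ge1$ and $m\notin E$. Then $\Phi_m$ is a further factor of $A$, so $\Phi_m(\zeta_d)$ divides $\beta$. The congruence $\Phi_d\equiv\Phi_m^{\varphi(p^j)}\pmod p$ shows that $\Phi_m(\zeta_d)$ lies in every prime ideal above $p$. So $p$ divides the rational integer $\beta\bar\beta$. ∎

Let $\operatorname{rad}(r)$ denote the product of the primes dividing $r$.

**Proposition 4.** *Let $r$ be a positive integer such that $r^2/\operatorname{rad}(r)$ divides $F(d)$ for every $d\mid N$. Then*

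$$\sum_iA_i^2\ge r.$$

*If equality holds, then:*

(E1) *$F(d)=rW(d)$ for all $d\in E$;*

(E2) *$E$ is closed under least common multiples;*

(E3) *if $\pi_1,\dots,\pi_l$, with $l\geq1$, are prime powers dividing $N$ and none lies in $E$, then their least common multiple does not lie in $E$.*

*Proof.* Let $d\in E$. Lemma 3 and the hypothesis give

$$v_p(F(d))\ge\max\{2z_p(d),\,2v_p(r)-1\}\ge z_p(d)+v_p(r)-\tfrac12.$$

The left side is an integer, so the term $-\tfrac12$ may be dropped. Thus $rW(d)$ divides $F(d)$, and

$$F(d)\ge rW(d). \tag{6}$$

We next prove, by a covering argument, that

$$\sum_{d\in E}\varphi(d)W(d)\ge N. \tag{7}$$

Consider words with one coordinate for each prime power $p^i\mid N$, $i\ge1$, where the coordinate indexed by $p^i$ takes values in $\{0,\dots,p-1\}$. There are $N$ words. The *type* of a word is the least common multiple of the indices of its nonzero coordinates. Exactly $\varphi(d)$ words have type $d$. Call a word *good* if its type lies in $E$. The zero word has type $1$, so it is good.

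Let $w$ be a good word of type $d$. Call a coordinate $\pi$ *free* for $w$ if $\operatorname{lcm}(d,\pi)\notin E$. Exactly $z_p(d)$ of the free coordinates are powers of $p$. Let $\operatorname{Box}(w)$ be the set of words that agree with $w$ outside its free coordinates. Then $w\in\operatorname{Box}(w)$ and $|\operatorname{Box}(w)|=W(d)$.

A *subword* of a word $v$ is obtained by setting some of its coordinates to zero. Every $v$ has a good subword, namely zero. We claim:

> If $w$ is a good subword of $v$ whose support is maximal under inclusion, then $v\in\operatorname{Box}(w)$.

Indeed, let $w$ have type $d$, and suppose $v$ and $w$ differ at $\pi$. Restoring that coordinate gives a larger subword, of type $\operatorname{lcm}(d,\pi)$. By maximality it is not good, so $\pi$ is free for $w$. This proves the claim.

The boxes therefore cover all $N$ words, which is (7). Parseval's identity, (6) and (7) now give

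$$N\sum_iA_i^2=\sum_{d\in E}\varphi(d)F(d)\ge r\sum_{d\in E}\varphi(d)W(d)\ge rN.$$

Suppose equality holds. Then (E1) holds, and the boxes of distinct good words are disjoint.

For (E2), let $d,d'\in E$. Let $v$ have entry $1$ at the prime powers dividing $\operatorname{lcm}(d,d')$ and entry $0$ elsewhere. It has good subwords of types $d$ and $d'$. Extend them to maximal good subwords $w$ and $w'$. Both boxes contain $v$, so $w=w'$. The type of $w$ is divisible by $d$ and $d'$, and it divides $\operatorname{lcm}(d,d')$. Hence $\operatorname{lcm}(d,d')\in E$.

For (E3), each $\pi_i$ is free for the zero word. So the nonzero word with entry $1$ at $\pi_1,\dots,\pi_l$ and $0$ elsewhere lies in $\operatorname{Box}(0)$. It cannot be good, since it would then also lie in its own box. ∎

## 5. Proof of Theorem A(a)

Let $(S,T)$ be primitive in $\mathbb Z_N$, and suppose that no square of an odd prime divides $D$. We show that $N\in\{1,4\}$.

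By Lemma 2, $D$ is squarefree. Since $D\mid s^2$, it follows that $D\mid\operatorname{rad}(s)$. By (3), $s^2/\operatorname{rad}(s)$ divides every $F_S(d)$. Proposition 4 therefore applies to $A=S(x)$ with $r=s$. Equality holds, because $S(x)$ has $s$ coefficients equal to $1$ and the rest equal to $0$. Thus (E1)–(E3) hold. In particular,

$$g_d=W(d)/s\qquad(d\in E). \tag{8}$$

By (1), $E$ is the set of orders of the elements of $T-T$.

**Step 1: $s=t$, and this number is squarefree.**

Let $p\mid N$. Since $T$ is not contained in a coset of $p\mathbb Z_N$, some element of $T-T$ has order divisible by $N_p$. By (E2), $N\in E$.

We have $W(N)=1$, so $F_S(N)=s$. Thus $s^2/\operatorname{rad}(s)$ divides $s$, and $s$ is squarefree. Also, $g_N=1/s$ lies in $\frac1t\mathbb Z$, so $s\mid t$.

Now $D'$ divides $s$, so $D'$ is squarefree. The same argument with $S$ and $T$ exchanged gives $t\mid s$. Hence $s=t$ and $N=s^2$.

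Let $n$ be the odd part of $s$.

**Step 2: the odd elements of $E$ are exactly the divisors of $n$.**

Since $g_1=1$, equation (8) gives $W(1)=s$. So for each prime $p\mid s$, exactly one of $p$ and $p^2$ lies in $E$. For odd $p$, (5) shows that $g_p\ne0$. Therefore

$$p\in E,\qquad p^2\notin E\qquad\text{for every prime }p\mid n. \tag{9}$$

By (E2), every divisor of $n$ lies in $E$.

Let $d^*$ be the least common multiple of all odd elements of $E$. Then $d^*\in E$ and $n\mid d^*\mid n^2$. Write $d^*=c^2m$ with $cm=n$.

Let $q\mid m$ be prime, and let $d\in E$ be an odd multiple of $q$. Since $q^2\nmid d^*$, we have $v_q(d)=1$ and $qd\notin E$. Thus $z_q(d)=1$. By (E1),

$$v_q(F_S(d))=v_q(s)+z_q(d)=2=2z_q(d).$$

The strict case of Lemma 3 now forces $d/q\in E$.

Starting from $d^*$ and removing the primes of $m$ one at a time, we obtain $c^2\in E$. By (9) and (E3), $c=1$. So $d^*=n$, as required.

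**Step 3: $n=1$.**

Suppose a prime $p$ divides $n$. Step 2 gives $z_q(p)=1$ for every prime $q\mid n$, so $n\mid W(p)$. Since $s\in\{n,2n\}$, equation (8) shows that $g_p$ is a positive integer multiple of $1/2$. Primitivity then gives $g_p=1/2$. But then $v_p(1-g_p)=0$, contradicting (5).

Hence $s\in\{1,2\}$ and $N\in\{1,4\}$. ∎

## 6. Proofs of Theorem A(b) and Corollary B

**Proof of Theorem A(b).** By (a), an odd prime $q$ divides $D$. By (c), $D$ has a second prime divisor $p$. Suppose it has no others.

If $p$ is odd, applying (c) to both primes gives

$$D_p\le t_p<D_q\le t_q<D_p,$$

which is impossible.

So the prime divisors of $\gcd(s,t)$ are exactly $2$ and $q$. Put $M=N_2N_q$ and $N_q=q^b$. Then $b\ge2$. Since $(s^2/t)(t^2/s)=N$, we may exchange $S$ and $T$ if necessary and assume $v_q(s^2/t)>0$.

Let $P$ be the number of pairs $(u,u')\in S^2$ with $\gcd(u-u',2q)=1$. We first show that

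$$0<P\le s^2/2. \tag{10}$$

The upper bound holds because $u$ and $u'$ must have opposite parity. For the lower bound (compare [6]), note that $S$ contains elements of both parities, by primitivity. If every two elements of opposite parity were congruent modulo $q$, then all of $S$ would lie in one class modulo $q$. This contradicts primitivity.

We now compute $P$ in two ways. The indicator function of $\gcd(h,2q)=1$ is

$$\frac{1-(-1)^h}{2}\cdot\frac1q\Bigl(q-1-\sum_{k=1}^{q-1}\zeta_q^{kh}\Bigr).$$

Summing over $h=u-u'$ gives

$$P=\frac{q-1}{2q}\,\Delta,\qquad \Delta=F_S(1)-F_S(q)-F_S(2)+F_S(2q).$$

On the other hand, (2) with $n=M$ gives $P=\varphi(M)c$, where $c$ counts the pairs with $u-u'\equiv1\pmod M$. Hence $\Delta=Mc$.

Put

$$w=\frac{Mc}{s^2}=1-g_q-g_2+g_{2q}.$$

By (3), $w\in\frac1D\mathbb Z$. By (10), $0<w\le q/(q-1)\le3/2$. The same reasoning for $T$ gives an integer $c'$ such that $w'=Mc'/t^2$ lies in $\frac1{D'}\mathbb Z$ and $0<w'\le3/2$.

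The product is

$$ww'=\frac{cc'}{(N/M)^2}.$$

Its reduced denominator divides both $DD'$ and $(N/M)^2$, and these two numbers are coprime. So $ww'$ is a positive integer, and it is at most $9/4$.

Finally, $q$ divides $S(1)=s$. It also divides $S(-1)$, by (1) and the assumption $v_q(s^2/t)>0$. Apply Lemma 1, with $j=1$, to the $q^b$-rational polynomials $S(x)$ and $S(-x)$. This gives

$$F_S(1)\equiv F_S(q),\qquad F_S(2)\equiv F_S(2q)\pmod{q^{b+1}}.$$

Thus $q^{b+1}$ divides $\Delta=Mc$, so $q\mid c$. Since $q\nmid N/M$, the integer $ww'$ is divisible by $q\ge3$. This contradicts $0<ww'\le9/4$. ∎

**Proof of Corollary B.** Suppose $\mathbb Z_N$ has a primitive pair and $N\notin\{1,4\}$.

1. By (b), three primes divide both $s$ and $t$. Their squares divide $N=st$.
2. By (a), some odd prime $p$ satisfies $p^2\mid t$ and $p\mid s$. Thus $p^3\mid N$.
3. By (a) and (b), each of $s$ and $t$ is at least $2\cdot3^2\cdot5=90$. Thus $N\ge8100$.

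For the density statement, let $K$ be the product of the $N_p$ over the primes with $p^2\mid N$. Both $D$ and $D'$ divide $K$. By (c) and its symmetric version, every odd prime divisor of $N$ is less than $K$.

Fix $B\geq2$. The orders $N$ with $K\le B$ then have no prime divisor larger than $B$, so they have density zero. The integers with $K>B$ have upper density at most $\sum 1/m$, where the sum runs over powerful numbers $m>B$. The reciprocals of the powerful numbers have a finite sum, so this bound tends to zero as $B\to\infty$. ∎

## 7. Proof of Theorem D

Let $V=\mathbb F_p^k$. Call a linear space $\mathcal A$ of symmetric $k\times k$ matrices over $\mathbb F_p$ *transitive* if $\mathcal Ay=V$ for every $y\ne0$.

Identify $V$ with $\mathbb F_{p^k}$ by choosing a basis. The Gram matrices of the forms $(x,y)\mapsto\operatorname{Tr}(cxy)$, for $c\in\mathbb F_{p^k}$, form a transitive space of dimension $k$, because the trace form is nondegenerate. Every space of symmetric matrices containing this one is also transitive. We may therefore choose transitive spaces $\mathcal A$ and $\mathcal B$ of dimensions $i$ and $j$.

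Let stars denote dual vector spaces, and put

$$G=V\times V\times\mathcal A\times\mathcal B^*,\qquad \widehat G=V\times V\times\mathcal A^*\times\mathcal B.$$

The element $z=(y_1,y_2,\alpha,B)\in\widehat G$ is the character

$$\chi_z(x_1,x_2,A,\beta)=\zeta_p^{\,x_1\cdot y_1+x_2\cdot y_2+\alpha(A)+\beta(B)}.$$

For $x,y\in V$, define $\lambda_{x,y}\in\mathcal A^*$ and $\mu_{x,y}\in\mathcal B^*$ by $\lambda_{x,y}(A)=x\cdot Ay$ and $\mu_{x,y}(B)=x\cdot By$. Set

$$S=\{(x,\,Ax,\,A,\,\mu_{x,x}):x\in V,\ A\in\mathcal A\},$$

$$T=\{(Cy,\,y,\,\lambda_{y,y},\,C):y\in V,\ C\in\mathcal B\}.$$

Then $s=p^{k+i}$ and $t=p^{k+j}$.

Fix $z=(y_1,y_2,\alpha,B)$. Summing first over $A$ gives

$$\frac{\chi_z(S)}s=p^{-k}\sum_{x:\ \lambda_{x,y_2}=-\alpha}\zeta_p^{\,x\cdot y_1+x\cdot Bx}. \tag{11}$$

Two elements of $T$ with difference $z$ must have parameters $(y+y_2,C+B)$ and $(y,C)$. So $\nu_T(z)$ is the number of pairs $(y,C)$ satisfying

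$$\lambda_{2y+y_2,\,y_2}=\alpha,\qquad Cy_2+B(y+y_2)=y_1. \tag{12}$$

We verify (1) in two cases.

**Case 1: $y_2\ne0$.** Since $\mathcal A$ is transitive, the linear map $x\mapsto\lambda_{x,y_2}$ is injective. If $\alpha$ is outside its image, both sides of (1) vanish.

Otherwise the sum in (11) has exactly one term, so $|\chi_z(S)|^2/s^2=p^{-2k}$. The first equation of (12) determines $y$ uniquely, because $p$ is odd. Since $\mathcal B$ is transitive, the second equation then has $p^{j-k}$ solutions $C$. Thus $\nu_T(z)/t=p^{-2k}$ as well.

**Case 2: $y_2=0$.** Both sides of (1) vanish unless $\alpha=0$. Suppose $\alpha=0$, and let $m$ be the number of solutions of $By=y_1$. By (12), $\nu_T(z)/t=p^{-k}m$.

The standard Gauss sum calculation gives

$$\Bigl|\sum_x\zeta_p^{\,x\cdot y_1+x\cdot Bx}\Bigr|^2
=\sum_h\zeta_p^{\,h\cdot y_1+h\cdot Bh}\sum_x\zeta_p^{\,2x\cdot Bh}
=p^k\sum_{h\in\ker B}\zeta_p^{\,h\cdot y_1}=p^km.$$

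The last equality uses $\operatorname{im}B=(\ker B)^\perp$. By (11), $|\chi_z(S)|^2/s^2=p^{-k}m$.

So $(S,T)$ is formally dual. These calculations also show that $g(\chi_z)=1$ only for $z=0$. Hence $S$ lies in no coset of a proper subgroup. Exchanging $\mathcal A$ and $\mathcal B$ exchanges $S$ and $T$, up to the order of the coordinates, so the same holds for $T$. The pair is therefore primitive.

Taking $(k,i,j)=(2,2,3)$ gives a pair of sizes $p^4$ and $p^5$ in $\mathbb F_p^9$. Thus every odd prime occurs as a ratio $t/s$. The ratio $2$ occurs by [5, Example 3.22].

Exchanging $S$ and $T$ inverts the ratio. A direct product of primitive formally dual pairs is again a primitive formally dual pair [2, 3], and ratios multiply under products. Hence every positive rational number occurs.

Finally, take $i=k$ and $j=k(k+1)/2$. Then $s=p^{2k}$ and $t=s^{(k+3)/4}$. Since $k$ is arbitrary, no polynomial in $s$ bounds $t$. ∎
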